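\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}

\title{Exact separation of spectral subspaces under free addition\\
Application to subspace estimation at arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Exact separation theorems say that a spectral gap of a deformed random matrix splits its
eigenvalues as a gap of the signal does. We show that the corresponding subspaces, and not
only their dimensions, are tied together. Let $a$ and $b$ be arbitrary bounded free
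self-adjoint variables. At every gap of $a+b$, the spectral subspace on one side of the gap is
the graph of a bounded operator over the sum of a spectral subspace of $a$ and one of $b$. We
apply this to deformed Wigner matrices, to sample covariance matrices, and to the signal
subspaces of Information-Plus-Noise matrices. For signals of any rank and any spectrum, the
largest angle between the true and the observed subspace stays away from $\pi/2$ for as long as
the gap is open. In the first two models with Gaussian noise, the threshold is sharp: once the
limiting density at the cut is positive, the largest angle tends to $\pi/2$ for every estimator.
\end{abstract}

\section{Introduction}

Let $X_N$ be an $n\times N$ matrix with i.i.d.\ centered entries of variance one and finite
fourth moment. The entries are either real, or complex with i.i.d.\ real and imaginary parts.
Let $W_N$ be an $N\times N$ Wigner matrix with such entries above the diagonal and i.i.d.\
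centered diagonal entries with finite fourth moment. Let $A_N$ be deterministic, real if the
noise is real, with $\|A_N\|\le K$. For $\sigma>0$ and $n/N\to\gamma\in(0,\infty)$, consider
the following $n\times n$ matrices:
\begin{itemize}
\item[(I)] $M_N=Y_NY_N^*$, where $Y_N=A_N+\sigma X_N/\sqrt N$ and $n\le N$;
\item[(C)] $M_N=Y_NY_N^*$, where $Y_N=A_N^{1/2}X_N/\sqrt N$ and $A_N\ge0$;
\item[(W)] $M_N=A_N+\sigma W_N/\sqrt N$, where $A_N=A_N^*$ and $n=N$.
\end{itemize}
These are the Information-Plus-Noise, sample covariance and deformed Wigner models.
Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. We denote by $\mu_N$ the
deterministic equivalent of the spectral measure of $M_N$, that is, the limiting spectral
measure, as $k\to\infty$, of the same model built on $A_N\otimes I_k$.

A gap in the support of $\mu_N$ with mass $r/n$ on its right has exactly $r$ eigenvalues of
$M_N$ on its right. This exact separation phenomenon was discovered by Bai and Silverstein
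\cite{BS} for (C). It was established in \cite{CDFF} for (W), and for (I) by Loubaton and
Vallet \cite{LV} in the Gaussian case and by Capitaine \cite{C14} in general.

Let $P_N$ and $Q_N$ be the orthogonal projections onto the $r$ leading eigenvectors of the
signal ($A_N$, or $A_NA_N^*$ in (I)) and of $M_N$. The norm $\|P_N-Q_N\|$ is the sine of the
largest principal angle between their ranges. It stays away from $1$ exactly when no direction
of the signal subspace is lost. The Davis--Kahan theorems \cite{DK} give this for small noise.
For finitely many spikes the angles are known up to the threshold where the outliers join the
bulk \cite{Paul,BGN,C13,BBCF}; see \cite{Sh} for ranks $o(n)$. For ranks of order $n$, Ledoit
and P\'ech\'e \cite{LP} and Allez and Bouchaud \cite{AB} obtained averaged overlaps, and
\cite{AB} studies the singular values of the overlap matrix. Such averages do not control the
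largest angle.

We prove that an open gap is enough. The reason is a general property of free addition. Let
$a,b$ be free self-adjoint elements of a von Neumann algebra with a faithful normal tracial
state $\tau$, and put $G_a(z)=\tau((z-a)^{-1})$. By \cite{Vo,Bi98}, there are analytic maps
$\omega_a,\omega_b:\C^+\to\C^+$, with imaginary parts at least $\Im z$, such that
\begin{equation}\label{sub}
G_{a+b}=G_a\circ\omega_a=G_b\circ\omega_b,\qquad
\omega_a(z)+\omega_b(z)-z=1/G_{a+b}(z).
\end{equation}
We write $\1(h>x)$ for a spectral projection of $h$, and $p\vee q$ for the projection onto the
closed sum of the ranges of $p$ and $q$.

\begin{theorem}\label{free}
Let $\|a\|,\|b\|\le K$. Let $x\in\R$ be at distance at least $\delta>0$ from $\spec(a+b)$, and
suppose that $g=G_{a+b}(x)$ satisfies $|g|\ge\delta$. There is $c=c(K,\delta)>0$ with the
following properties. The numbers $u=\omega_a(x)$ and $v=\omega_b(x)$ are real, and are at
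distance at least $c$ from $\spec(a)$ and $\spec(b)$ respectively. The projections
\[
p_a=\1\big(g(a-u)>0\big),\quad p_b=\1\big(g(b-v)>0\big),\quad p=\1\big(g(a+b-x)>0\big)
\]
satisfy
\begin{equation}\label{main}
\|p_ap_b\|\le1-c,\qquad \|p-p_a\vee p_b\|\le1-c .
\end{equation}
Moreover $\tau(p)=\tau(p_a)+\tau(p_b)<1$.
\end{theorem}

Since $G_{a+b}$ is strictly decreasing on each gap, the theorem applies to every gap. It says
that the Hilbert space is the topological direct sum of $\Ran p_a$, $\Ran p_b$ and
$\Ran(1-p)$. By \cite{CM}, the bounds \eqref{main} pass to $A_N+U_NB_NU_N^*$ when $U_N$ is a
Haar unitary and $A_N,B_N$ have no outliers. For the three models above we obtain the following.

\begin{theorem}\label{models}
Let $\delta>0$, $x_N\in\R$ and $0<r=r_N<\min(n,N)$ be such that
\[
[x_N-\delta,x_N+\delta]\cap\operatorname{supp}\mu_N=\emptyset,\qquad
\mu_N((x_N,\infty))=r/n .
\]
In model {\rm(I)}, assume that $r=\operatorname{rank}A_N$. There is
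$c=c(K,\sigma,\gamma,\delta)>0$ such that, with probability tending to one,
\[
\lambda_{r+1}(M_N)<x_N-\tfrac\delta2,\qquad \lambda_r(M_N)>x_N+\tfrac\delta2,
\qquad \|P_N-Q_N\|\le1-c .
\]
In model {\rm(I)}, the same bound holds for the right singular subspaces.
\end{theorem}

No convergence is required of $A_N$, and it may have any number of spikes. When the gap is
filled, no method can replace $Q_N$.

\begin{theorem}\label{converse}
Consider {\rm(C)} with Gaussian entries, or {\rm(W)} with GOE or GUE noise. Let
$A_N=VA_N^0V^*$, where $V$ is an independent Haar orthogonal or unitary matrix and $A_N^0$ is
a known diagonal matrix whose spectral measure converges. Assume that
$\lambda_r(A_N)-\lambda_{r+1}(A_N)\ge1/K$, and that $A_N\ge1/K$ in {\rm(C)}. Let
$\mu=\lim\mu_N$. Suppose that $r/n\to\mu((x,\infty))$, where $\mu$ has positive density at $x$,
and $x>0$ in {\rm(C)}. Then, for every orthogonal projection $R_N$ which is a measurable
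function of the observation, $\|P_N-R_N\|\to1$ in probability.
\end{theorem}

\begin{remark}\rm
In (W), let $A_N$ have eigenvalues $\pm1$ with equal multiplicities. Bounds that use only the
gap of $A_N$ and the norm of the noise stop at $\sigma=1/2$. Theorem \ref{models} applies for
all $\sigma<1$, and Theorem \ref{converse} for all $\sigma>1$.
\end{remark}

\begin{remark}\rm
In (I) we treat the gap between the signal and the noise eigenvalues, which is the one used in
subspace estimation. We make no claim about gaps between nonzero singular values of $A_N$.
We also leave aside the critical case, where a gap is reduced to a point.
\end{remark}

The proof of Theorem \ref{free} uses a matrix model. We show that the density of the
configurations in which the three subspaces are linearly dependent is controlled by the mean of
a quantity that involves no inverse angle. This mean is analytic in the spectra while the gap
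is open. It is exponentially small in a perturbative regime, and hence everywhere along a path
from that regime. The underlying identity is in the spirit of the Poincar\'e--Lelong and
Duistermaat--Heckman \cite{DH} formulas. The relative position of three flags is the classical
tool in Horn's problem \cite{Kl}.

Section \ref{gaps} constructs the path. Section \ref{sep} contains the proof of Theorem
\ref{free}, and Section \ref{appl} those of Theorems \ref{models} and \ref{converse}.

\section{The gaps of a free convolution}\label{gaps}

In this section and the next, $c$ and $C$ denote positive constants that depend only on $K$
and $\delta$. Changing the signs of $a,b,x$ if necessary, we assume that $g>0$.

\subsection{Characterization of the gaps}

The next two lemmas are essentially known \cite{Le,BBCF}. We need them with uniform constants.

\begin{lemma}\label{data}
The numbers $u,v$ are real, bounded by $C$, and at distance at least $c$ from $\spec(a)$ and
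$\spec(b)$ respectively. Moreover,
\begin{equation}\label{stab}
\frac{g^2}{|G_a'(u)|}+\frac{g^2}{|G_b'(v)|}\ge1+c .
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_{a+b}$. We have $G\ge\delta/2$ on $J=(x-c,x+c)$. By \eqref{sub},
$\Im z\le\Im\omega_a(z)\le\Im(1/G(z))$. Hence $\omega_a$ extends analytically across $J$, is
real there, and satisfies $\omega_a'\ge1$. It follows that $G_a=G\circ\omega_a^{-1}$ extends
analytically, with real values, across $\omega_a(J)\supset(u-c,u+c)$. This interval therefore
misses $\spec(a)$. Also $G_a(u)=g$ gives $|u|\le K+1/\delta$. The same holds for $b$.
Differentiating \eqref{sub} shows that the left side of \eqref{stab} equals
$1+g^2/|G'(x)|\ge1+\delta^4$.
\end{proof}

\begin{lemma}\label{crit}
Let $a,b$ be any free self-adjoint elements. Let $u\notin\spec(a)$ and $v\notin\spec(b)$ be
real, with $G_a(u)=G_b(v)=g\ne0$. If the left side of \eqref{stab} exceeds $1$, then
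$u+v-1/g\notin\spec(a+b)$.
\end{lemma}

\begin{proof}
The elements $\xi_a=(g(u-a))^{-1}$ and $\xi_b=(g(v-b))^{-1}$ have trace one, and
\[
g\,(u+v-1/g-a-b)=\xi_a^{-1}\big(1-(\xi_a-1)(\xi_b-1)\big)\xi_b^{-1}.
\]
The spectral radius of a product of two free centered elements is the product of their $L^2$
norms \cite[Proposition 4.1]{HL}. The hypothesis reads $1/\tau(\xi_a^2)+1/\tau(\xi_b^2)>1$,
which is equivalent to $\|\xi_a-1\|_2\|\xi_b-1\|_2<1$.
\end{proof}

\subsection{A deformation that keeps the gap open}

We replace $a$ and $b$ by $g(a-u)$ and $g(b-v)$. Thus $u=v=0$, $g=1$, $x=-1$ and
$\xi_a=-a^{-1}$. For $0<s\le1$, set
\[
\xi_a(s)=s\,\xi_a+(1-s)\frac{1-p_a}{1-\tau(p_a)},\qquad a(s)=-\xi_a(s)^{-1}.
\]
Define $b(s)$ in the same way, and put $h(s)=a(s)+b(s)+1$. Then $p=\1(h(1)>0)$. The element
$a(s)$ is a function of $a$ with the same sign as $a$, and
\begin{equation}\label{smalls}
a(s)=s^{-1}ap_a-(1-\tau(p_a))(1-p_a)+O(s).
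\end{equation}
When $\spec(a')\subset\spec(a)$, we write $a'(s)$ for the same function of $a'$, and likewise
for $b$.

\begin{lemma}\label{path}
There is $c_0=c_0(K,\delta)>0$ such that $\tau(p_a)+\tau(p_b)\le1-c_0$ and
$\|p_ap_b\|\le1-c_0$. For every $s_0>0$ there is $\epsilon=\epsilon(K,\delta,s_0)>0$ such that
$h(s)$ has no spectrum in $[-5\epsilon,5\epsilon]$ for $s_0\le s\le1$.
\end{lemma}

\begin{proof}
Since $\xi_ap_a\le0$, we have $1\le\tau(\xi_a(1-p_a))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
1-\tau(p_a)\ge1/\tau(\xi_a^2).
\end{equation}
With \eqref{stab}, this gives the bound on the traces. Write $\tau(p_a)=\sin^2\varphi$ and
$\tau(p_b)=\sin^2\psi$ with $\varphi,\psi\ge0$ and $\varphi+\psi<\pi/2$. Freeness gives
$\|p_ap_b\|\le\sin(\varphi+\psi)$ \cite{VDN}, and $\cos(\varphi+\psi)\ge1-\tau(p_a)-\tau(p_b)$.

We have $\tau(\xi_a(s))=1$. By \eqref{CS} and convexity, $\tau(\xi_a(s)^2)\le\tau(\xi_a^2)$.
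So \eqref{stab} holds for $a(s),b(s)$ at $u=v=0$, $g=1$. The elements $a(s),b(s)$ and their
inverses are bounded uniformly for $s\in[s_0,1]$. For $g$ in a fixed neighborhood of $1$, we
can therefore solve $G_{a(s)}(u)=G_{b(s)}(v)=g$ while keeping the left side $\ell$ of
\eqref{stab} above $1+c/2$. The derivative of $u+v-1/g$ with respect to $g$ is $(1-\ell)/g^2$.
Hence $u+v-1/g$ covers a fixed neighborhood of $-1$, and Lemma \ref{crit} applies.
\end{proof}

The end of the path is perturbative. Freeness plays no role there.

\begin{lemma}\label{pert}
There is $s_0=s_0(K,\delta)\in(0,1/4)$ with the following property. Let $a',b',z$ be
self-adjoint, with $\spec(a')\subset\spec(a)$, $\spec(b')\subset\spec(b)$ and $\|z\|\le c_0/2$.
Suppose that $p_1=\1(a'>0)$ and $p_2=\1(b'>0)$ satisfy $\|p_1p_2\|\le1-c_0/2$. Then, for
$s\le2s_0$, the operator $h'=a'(s)+b'(s)+1+z$ is invertible and
$\|\1(h'>0)-p_1\vee p_2\|\le1/2$.
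\end{lemma}

\begin{proof}
Put $e=p_1\vee p_2$. Then $a'p_1+b'p_2\ge c(p_1+p_2)\ge c(1-\|p_1p_2\|)e$. By \eqref{smalls},
\[
eh'e\ge(c/s-C)e,\qquad (1-e)h'(1-e)\le(-c_0/2+Cs)(1-e),
\]
and $\|eh'(1-e)\|\le C$. For small $s$ the two diagonal blocks have opposite signs, so $h'$ is
invertible. The $\tan2\Theta$ theorem \cite{DK} gives $\|\1(h'>0)-e\|\le Cs$.
\end{proof}

We now fix this $s_0$, the corresponding $\epsilon$, and $\sigma_0=\min(\epsilon,c_0/6)$.

\section{Exact separation of spectral subspaces}\label{sep}

\subsection{Preliminary results}

For $k=1,2,3$, let $X_k=U_k\operatorname{diag}(x_{k,1},\dots,x_{k,N})U_k^*$, with fixed
nonincreasing eigenvalues in $[-L,L]$. Let $r_1+r_2+r_3=N$ with $0<r_3<N$, and assume that
$x_{k,i}>x_{k,j}$ whenever $i\le r_k<j$. Put $S=X_1+X_2+X_3$. For $\kappa>0$, we give
$(U_1,U_2,U_3)$ the density proportional to $\exp(-\frac\kappa2\Tr S^2)$ with respect to the
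Haar measure of $U(N)^3$.

Let $u_{k,i}$ be the columns of $U_k$, and let $P_k$ project onto the first $r_k$ of them. Let
$T$ be the $N\times N$ matrix with columns $u_{k,i}$, $i\le r_k$, so that
$TT^*=P_1+P_2+P_3$. Almost surely $T$ is invertible. Let $\Pi_k$ be the projection onto
$\Ran P_k$ along the sum of the two other ranges. Then $\Pi_1+\Pi_2+\Pi_3=1$ and
\begin{equation}\label{norm}
\|\Pi_3\|^{-2}=1-\|(1-P_3)-P_1\vee P_2\|^2 .
\end{equation}
The central quantity is
\begin{equation}\label{D}
\mathcal D=\sum_{k=1}^3\ \sum_{i\le r_k<j}\frac1{x_{k,i}-x_{k,j}}
+\kappa\Tr\big(S(1-P_1-P_2-P_3)\big).
\end{equation}
It involves only the orthogonal projections, but its mean controls the oblique ones.

\begin{proposition}\label{flux}
\begin{itemize}
\item[(i)] For $0<t\le1$, we have
$\Prob(\|\Pi_3\|\ge1/t)\le2L\,e^{4\pi\kappa L^2t}\,\E\mathcal D$.
\item[(ii)] If all the denominators in \eqref{D} are at least $\theta>0$, then
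\[
\E\mathcal D\le C(\theta,L)\,(N^2+\kappa N)\ \Prob\big(\lambda_N(P_1+P_2+P_3)<\theta\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Extend the derivative along $U_k\mapsto U_ke^{tE}$ complex linearly to all matrices $E$. It
acts by $\partial U_k=U_kE$ and $\partial U_k^*=-EU_k^*$, and $\partial f$ has Haar integral
zero for every Lipschitz $f$. For $i\le r_k<j$, let $\partial_{kij}$ correspond to the matrix
unit $E_{ji}$. It sends $u_{k,i}$ to $u_{k,j}$ and $u_{k,j}^*$ to $-u_{k,i}^*$. It kills all the
other columns and their adjoints; in particular it kills $T^*$. Put
\[
Z=|\det T|^2,\qquad y_{kij}=(T^{-1}u_{k,j})_{(k,i)}=u_{k,i}^*\Pi_ku_{k,j}.
\]
Then
\[
\partial_{kij}Z=Zy_{kij},\qquad \partial_{kij}\bar y_{kij}=-1,\qquad
\partial_{kij}S=(x_{k,i}-x_{k,j})\,u_{k,j}u_{k,i}^* .
\]
The singular terms cancel in the sum
\[
\sum_{k,i,j}\bar y_{kij}\,u_{k,j}u_{k,i}^*=\sum_k(\Pi_k^*-P_k)=1-P_1-P_2-P_3 .
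\]
Let $\chi$ be such that $\chi$ and all the $\chi\bar y_{kij}$ are Lipschitz. Integrate
$\partial_{kij}(\chi\bar y_{kij})$ by parts, divide by $x_{k,i}-x_{k,j}$, and sum. We obtain
\begin{equation}\label{ibp}
\E[\chi\mathcal D]=\E\sum_{k,i,j}\frac{\bar y_{kij}\,\partial_{kij}\chi}{x_{k,i}-x_{k,j}} .
\end{equation}

For (ii), take $\chi=\phi(\lambda_N(TT^*))$, where $\phi$ is $0$ below $\theta/2$, is $1$ above
$\theta$, and is affine in between. The $y_{kij}$ are bounded on the support of $\chi$. The
derivatives of $\chi$ are bounded and vanish almost everywhere on $\{\chi=1\}$. Finally,
$|\mathcal D|\le C(\theta,L)(N^2+\kappa N)$. This proves (ii).

For (i), take $\chi=\min(Z/\eta,1)$. This is allowed because $Z\bar y_{kij}$ is a polynomial in
the entries and their conjugates. All terms on the right of \eqref{ibp} are now nonnegative.
Keeping those with $k=3$, we get
\begin{equation}\label{low}
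2L\,\E[\chi\mathcal D]\ge\eta^{-1}\,\E\big[\1_{Z<\eta}\,Z\,\|\Pi_3-P_3\|_{\rm HS}^2\big].
\end{equation}
Let $m=\min(r_3,N-r_3)$. Let $\zeta_1\ge\dots\ge\zeta_m$ be the squared cosines of the $m$
nontrivial principal angles between $\Ran P_3$ and $\Ran(P_1\vee P_2)^\perp$, and put
$\zeta_0=1$. Then $\zeta_m=\|\Pi_3\|^{-2}$ and
$\|\Pi_3-P_3\|_{\rm HS}^2\ge(1-\zeta_m)/\zeta_m$. Also $Z=Z'\zeta_m$, where $Z'>0$ depends only
on $U_1,U_2,\zeta_1,\dots,\zeta_{m-1}$.

Fix $U_1,U_2$ and write the CS decomposition of $U_3$ relative to these two subspaces. Under
Haar measure, its block diagonal unitary factors can be taken independent of the angles, and
the $\zeta_i$ have the Jacobi density proportional to
$\prod_{i<j}(\zeta_i-\zeta_j)^2\prod_i(1-\zeta_i)^{N-2m}$ \cite{Co}. Under our law, given all
the other variables, $\zeta_m$ therefore has a density
\[
\rho(\zeta)\ \propto\ \prod_{i<m}(\zeta_i-\zeta)^2\,(1-\zeta)^{N-2m}\,
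e^{-\kappa\Tr X_3(X_1+X_2)},\qquad 0\le\zeta\le\zeta_{m-1}.
\]
The polynomial factor is nonincreasing in $\zeta$. Moving $\zeta_m$ from $0$ to $\zeta$
conjugates $X_3$ by a plane rotation of angle $\arcsin\sqrt\zeta$, whose distance to the
identity in trace norm is at most $\pi\sqrt\zeta$. Hence
$\rho(\zeta)\le\rho(0)e^{4\pi\kappa L^2\sqrt\zeta}$, and
\[
\Prob(\zeta_m\le t^2)\le e^{4\pi\kappa L^2t}\,\E\rho(0).
\]
The right side of \eqref{low} is at least
$\E\big[(Z'/\eta)\int_0^{\eta/Z'}(1-\zeta)\rho(\zeta)\,d\zeta\big]$. Letting $\eta\to0$,
Fatou's lemma gives $2L\,\E\mathcal D\ge\E\rho(0)$.
\end{proof}

\begin{lemma}\label{harm}
Fix a subspace $F\subset\C^N$. Consider the open set of invertible Hermitian matrices $H$ whose
negative spectral subspace is a complement of $F$. On this set, the projection $\Pi(H)$ onto
that subspace along $F$ is a harmonic function of $H$.
\end{lemma}

\begin{proof}
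Fix $H$ and let $E=\1(H<0)$. For small Hermitian $V$, the negative subspace of $H+V$ is the
graph of an operator $Y(V):\Ran E\to\Ran(1-E)$. The matrix $\Pi(H+V)$ is a holomorphic function
of $Y(V)$. Conjugating $V$ by $e^{i\varphi E}$ multiplies $Y(V)$ by $e^{-i\varphi}$. The average
of $\Pi(H+V)$ over these conjugations is therefore $\Pi(H)$. They are Euclidean isometries, so
$\Pi$ has the mean value property on small spheres.
\end{proof}

\subsection{Proof of Theorem \ref{free}}

By Lemmas \ref{path} and \ref{pert}, the projection $\1(h(s)>0)$ is norm continuous on
$[s_0,1]$, and its trace is $\tau(p_a\vee p_b)=\tau(p_a)+\tau(p_b)$. It remains to prove the
second inequality in \eqref{main}, and we may assume that $\tau(p)>0$.

Choose $N\times N$ diagonal matrices $A,B$ such that the pairs $(A_{ii},B_{ii})$ lie in
$\spec(a)\times\spec(b)$ and equidistribute for the product of the laws of $a$ and $b$. Let
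$U_1,U_2$ be Haar unitaries and let $W$ be a GUE matrix with entries of variance $1/N$, all
independent. For $0<\sigma\le\sigma_0$, set
\[
X_1=U_1A(s)U_1^*,\qquad X_2=U_2B(s)U_2^*,\qquad H(s)=X_1+X_2+1+\sigma W,
\]
and $X_3=1-H(s)$. Let $r_1$ and $r_2$ count the positive eigenvalues of $A$ and $B$. Then
$S=-\sigma W$. Conditionally on the spectrum of $H(s)$, we are in the setting of Proposition
\ref{flux} with $\kappa=N/\sigma^2$. We begin with a bound that degenerates as $\sigma\to0$.

\begin{proposition}\label{weak}
For $s=1$ and fixed $\sigma\in(0,\sigma_0]$, we have $\|\Pi_3\|\le C/\sigma^2$ with probability
tending to one.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the event that $\|W\|\le3$, that $\|P_1P_2\|\le1-c_0/2$, and that $H(s)$
has no eigenvalue in $(-2\epsilon,2\epsilon)$ for any $s\in[s_0,1]$.

By \cite{Ma,CM}, the norm of any polynomial in $U_1AU_1^*,U_2BU_2^*,W$ converges almost surely
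to the norm of the same polynomial in $a,b,w$, where $w$ is a standard semicircular element
free from $(a,b)$. Each of the three conditions defining $\mathcal E$ bounds a function of
$(U_1,U_2,W)$ that is $C$-Lipschitz for the Hilbert--Schmidt norm. By Lemma \ref{path}, each
holds in the limit with a margin $c$. Such a function deviates from its median by $t$ with
probability at most $Ce^{-cNt^2}$, by the logarithmic Sobolev inequalities for Gaussian measure
and for $U(N)$ \cite{MM}. So $\Prob(\mathcal E^c)\le e^{-cN}$ for large $N$.

On $\mathcal E$, Lemma \ref{pert} and continuity in $s$ show that $H(s)$ has exactly $r_3$
negative eigenvalues for all $s\in[s_0,1]$. They also show that $P_1+P_2+P_3\ge c$ when
$s\le2s_0$.

Let $\mathcal G_s\supset\mathcal E$ be the event that $\|H(s)\|\le C$, that $r_3$ eigenvalues
of $H(s)$ are at most $-2\epsilon$, and that the others are at least $2\epsilon$. This event
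depends only on the spectrum of $H(s)$. On it, the denominators in \eqref{D} are at least $c$
and $|\mathcal D(s)|\le CN^2/\sigma^2$. Hence, for large $N$,
\begin{equation}\label{d}
d(s):=\E[\1_{\mathcal E}\mathcal D(s)]=\E[\1_{\mathcal G_s}\mathcal D(s)]+O(e^{-cN}).
\end{equation}
By Proposition \ref{flux}, applied conditionally on the spectrum,
\begin{equation}\label{small}
|d(s)|\le e^{-cN}\qquad\text{for }s_0\le s\le2s_0\text{ and large }N.
\end{equation}

We now continue $d$ analytically. Let $\Omega$ be the complex $c$-neighborhood of $[s_0,1]$.
For $c$ small enough, the eigenvalues of $A(s)$ and $B(s)$ are analytic and bounded on
$\Omega$, and their differences across the cut have modulus bounded below. Moreover, for
$s\in\Omega$, the matrix $H(s)$ is within $\epsilon$ in norm of some $H(s')$ with
$s'\in[s_0,1]$. On $\mathcal E$, its spectrum thus avoids the strip $|\Re z|<\epsilon$, and its
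resolvent is bounded by $C$ on a fixed contour surrounding the left part of the spectrum.

Consequently $P_3(s)$ extends to $\Omega$ as an analytic Riesz projection of norm at most $C$.
The sum with $k=3$ in \eqref{D} also extends analytically, since it is a double contour
integral of traces of resolvents. Each of its terms has modulus at most $1/(2\epsilon)$.
The matrices $S,P_1,P_2$ and the event $\mathcal E$ do not depend on $s$. Therefore $d$ is
analytic on $\Omega$, with $|d|\le CN^2/\sigma^2$.

Apply the two-constants theorem in $\Omega\setminus[s_0,2s_0]$. The harmonic measure of the
slit seen from $1$ is a positive constant depending only on $K$ and $\delta$. So \eqref{small}
gives $|d(1)|\le e^{-cN}$ for large $N$, with a smaller $c$. By \eqref{d} and Proposition
\ref{flux}(i),
\[
\Prob(\|\Pi_3\|\ge1/t)\le\Prob(\mathcal G_1^c)+C\exp\big(CNt/\sigma^2-cN\big).
\]
It suffices to take for $t$ a small multiple of $\sigma^2$.
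\end{proof}

To remove the Gaussian term, fix $s=1$ and replace $\sigma W$ by a Hermitian Brownian motion
$W_t$, where $W_t$ has the law of $\sqrt t\,W$. Call the resulting matrix $H_t$, and put
$F=\Ran(P_1\vee P_2)$. Fix $0<t_1<t_2=\sigma_0^2$. Let $\mathcal K$ be the compact set of
matrices $H$ in the domain of Lemma \ref{harm} such that
\[
\|H\|\le C,\qquad \|H^{-1}\|\le1/\epsilon,\qquad \|\Pi(H)\|\le2C/t_1 .
\]
With probability tending to one, $H_t\in\mathcal K$ for all $t\in[t_1,t_2]$. To see this, apply
Proposition \ref{weak} on a finite grid of small mesh $\eta$, independent of $N$. Between grid
points, L\'evy's inequality gives
\[
\Prob\Big(\sup_{t\le\eta}\|W_t\|>3\sqrt\eta\Big)\le2\,\Prob(\|W\|>3)\to0 .
\]
We conclude with \eqref{norm}, since the negative spectral projection is Lipschitz in operator
norm while the gap is open.

By Lemma \ref{harm}, the process $\Pi(H_t)$, started at $t_1$ and stopped on leaving
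$\mathcal K$, is a bounded martingale. Its norm is a submartingale, so
\[
\E\big[\|\Pi(H_{t_1})\|\,\1_{H_{t_1}\in\mathcal K}\big]\le C/\sigma_0^2+o(1).
\]
Letting $N\to\infty$, we obtain from \eqref{norm} and the convergence of norms that
\[
\big\|\1(h(1)+\sqrt{t_1}\,w>0)-p_a\vee p_b\big\|^2\le1-\sigma_0^4/C^2 .
\]
The bound does not depend on $t_1$. Letting $t_1\to0$ proves Theorem \ref{free}. \qed

\section{Application to subspace estimation}\label{appl}

\subsection{Open gaps: proof of Theorem \ref{models}}

Constants may now depend on $\sigma$ and $\gamma$ as well. We use two known facts.

\medskip\noindent\emph{Strong asymptotic freeness.} Let $\mathbf W$ be a $d\times d$ Wigner
matrix as in the introduction. Let $D$ be a fixed number of deterministic matrices of bounded
norm, real in the real case. Let $w$ be a standard semicircular element free from $M_d(\C)$.
Then, for every $*$-polynomial $\pi$, in probability,
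\begin{equation}\label{strong}
\|\pi(\mathbf W/\sqrt d,D)\|\le\|\pi(w,D)\|+o(1).
\end{equation}
For complex entries this is \cite[Theorem 1.1]{BC}, and for the GOE it is proved in \cite{FSW}.
General real entries reduce to bounded ones by truncation, as in \cite[Section 2]{BC}. For
bounded entries, the spectrum universality theorem of \cite{BvH} shows that the spectrum of any
fixed self-adjoint linear pencil in $(\mathbf W/\sqrt d,D)$ is within Hausdorff distance $o(1)$
of that of its Gaussian counterpart. Linearization \cite{HT} then compares the norms of
polynomials.

\medskip\noindent\emph{Gaps of compound Poisson laws} \cite{SC}. Let $b$ have $R$-transform
$d^{-1}\sum_k\theta_k/(1-\theta_kg)$, with jumps $\theta_k\ge0$. Put
\[
\Phi(\omega)=\omega+\frac1d\sum_k\frac{\theta_k\omega}{\omega-\theta_k},\qquad
\Phi'(\omega)=1-\frac1d\sum_k\frac{\theta_k^2}{(\omega-\theta_k)^2}.
\]
A real $v$ lies outside $\spec(b)$ if and only if $v=\Phi(\omega)$ for some real
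$\omega\notin\{0,\theta_1,\theta_2,\dots\}$ with $\Phi'(\omega)>0$. In that case
$\omega=1/G_b(v)$. Suppose in addition that
\begin{equation}\label{jump}
\theta_kG_b(v)<1\quad\text{for all }k.
\end{equation}
Then $\omega<0$ or $\omega>\max_k\theta_k$, and $\Phi'$ stays positive as $\omega$ moves away to
infinity. So $v$ lies outside the convex hull of $\spec(b)$.

\medskip
View $X_N$ as an off-diagonal block of a Wigner matrix of size $n+N$. In each model, replace
the normalized Wigner matrix by $w$, and call $y$ and $m$ the operators obtained from $Y_N$ and
$M_N$. The law of $m$ is $\mu_N$. Put $q=\1(m>x_N)$. It suffices to prove that
\begin{equation}\label{goal}
\|P_N-q\|\le1-c .
\end{equation}
Indeed, pass to a subsequence along which $x_N$ converges, and approximate continuous functions
by polynomials in \eqref{strong}. With probability tending to one, $M_N$ has no eigenvalue
within $\delta/2$ of $x_N$, and $\|P_N-\1(M_N>x_N)\|\le1-c/2$. The two projections then have the
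same rank $r$.

We apply Theorem \ref{free} to a decomposition $a+b$ of $m$ in (W), and of $y^*y$ in (C) and
(I). The Cauchy transform of $a+b$ has slope at most $-c$ on the gap. So we can choose $x$ within
$\delta/2$ of $x_N$ with $|g|\ge c$. Suppose that $v$ lies outside the convex hull of $\spec(b)$.
Then $p_b$ is $0$ or $1$, hence $0$ because $\tau(p_b)<1$. Whatever the sign of $g$, we get
\begin{equation}\label{two}
\|\1(a>u)-\1(a+b>x)\|\le1-c .
\end{equation}

In (W), take $a=A_N$ and $b=\sigma w$. Since $\spec(b)$ is an interval, \eqref{two} holds.
Comparing traces gives $\1(a>u)=P_N$, which proves \eqref{goal}.

In (C) and (I), take $a=y^*P_Ny$ and $b=y^*(1-P_N)y$. Their joint law is the limit of the
complex Gaussian model built on $A_N\otimes I_k$. In that model $P_NY$ and $(1-P_N)Y$ are
independent, and the law of the latter is invariant under right multiplication by unitaries. In
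(I) this uses $(1-P_N)A_N=0$. Hence $a$ and $b$ are free, and $b$ is compound Poisson. Let us
check \eqref{jump}.

In (C), the jumps are $\lambda_k(A_N)$ for $k>r$. By exact separation \cite{BS}, applied to
$A_N\otimes I_k$, we have $\lambda_{r+1}(A_N)<1/g<\lambda_r(A_N)$.

In (I), the jumps equal $\sigma^2$. Let $\gamma_N=n/N$ and let $g_0$ be the Cauchy transform of
$\mu_N$ at $x>0$, so that $g=\gamma_Ng_0+(1-\gamma_N)/x$. We have $1-\sigma^2\gamma_Ng_0>0$ by
\cite[Lemma 2.1]{DS}. By \cite[Theorem 1.3]{C14}, the point
\[
x\,(1-\sigma^2\gamma_Ng_0)(1-\sigma^2g)
\]
lies in the gap of $A_NA_N^*$ that has $r$ eigenvalues on its right. It is therefore positive,
and $\sigma^2g<1$.

Thus \eqref{two} holds in both models. Since $\1(a>u)\ne1$ and $a\ge0$, we have $u\ge0$. As $u$
is at distance at least $c$ from $\spec(a)$, it follows that $a\ge c\,\1(a>u)$. For $\xi$ in the
range of $\1(y^*y>x)$, \eqref{two} now gives
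\[
\|P_Ny\xi\|^2=\langle a\xi,\xi\rangle\ge c\|\xi\|^2\ge c'\|y\xi\|^2 .
\]
The vectors $y\xi$ fill $\Ran q$, so $qP_Nq\ge c'q$. The projections $P_N$ and $q$ have the same
trace, and \eqref{goal} follows.

For the right singular subspaces in (I), exchange $y$ and $y^*$. The jumps become
$\sigma^2\gamma_N$ and $g$ becomes $g_0$, so \eqref{jump} holds again. \qed

\subsection{Closed gaps: proof of Theorem \ref{converse}}

We drop the index $N$. Let $\beta=1$ in the real case and $\beta=2$ in the complex case. Put
$B=nA/\sigma^2$ in (W) and $B=-NA^{-1}$ in (C). Given the observation, $V$ has density
proportional to $\exp(\frac\beta2\Tr BM)$. We use a Schwinger--Dyson equation for such laws.

\begin{lemma}\label{SD}
Let $D=\operatorname{diag}(d_i)$ and $D'$ be self-adjoint $n\times n$ matrices, and let $E,E'$
be projections of equal rank. Let $U$ have density proportional to
$\exp(\frac\beta2\Tr DUD'U^*)$ on $O(n)$ or $U(n)$. For $0<\eta\le1$, put
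\[
H=UD'U^*,\quad F=UE'U^*,\quad J=E(EFE+\eta)^{-1}E,\quad \Pi=FJ,\quad \Gamma=F-FJF .
\]
Then $\Gamma\ge0$ and $\Tr\Gamma=\eta\Tr J$. For deterministic weights $|w_{ij}|\le1$, let
\[
\Sigma=\sum_{i\ne j}w_{ij}\big[(1-\Pi_{jj})\Pi_{ii}-\Gamma_{jj}J_{ii}-(d_i-d_j)H_{ij}\Pi_{ji}\big].
\]
If $\beta=2$, then $\E\Sigma=0$. For both values of $\beta$, if $\|D\|\|D'\|\le Cn$, then
$\E|\Sigma|^2\le C'n^2\eta^{-4}$.
\end{lemma}

\begin{proof}
If $\zeta_i$ are the eigenvalues of $EFE$ on $\Ran E$, the nonzero eigenvalues of $J$ and
$\Gamma$ are $1/(\zeta_i+\eta)$ and $\eta/(\zeta_i+\eta)$. Along $U\mapsto e^{t\Theta}U$, we have
\[
\partial\Pi=(1-\Pi)[\Theta,F]J=(1-\Pi)\Theta\Pi-\Gamma\Theta J .
\]
For $\beta=2$, take $\Theta=E_{ji}$, by complex linearity as before. The exponent has derivative
$-(d_i-d_j)H_{ij}$. Hence, for smooth $f$,
\[
\E[\Sigma f]=-\E\sum_{i\ne j}w_{ij}\Pi_{ji}\,\partial_{ij}f .
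\]
Taking $f=1$ gives $\E\Sigma=0$. The matrices $\Pi,\Gamma,J$ have norm at most $\eta^{-1}$ and
are $C\eta^{-2}$-Lipschitz for the Hilbert--Schmidt norm. So $\Sigma$ is
$Cn^{3/2}\eta^{-3}$-Lipschitz. Taking $f=\bar\Sigma$ and using
$\|\Pi\|_{\rm HS}\le\sqrt n/\eta$ gives the bound.

For $\beta=1$, take $\Theta=E_{ji}-E_{ij}$. The same argument applies to
$\Sigma+\sum_{i\ne j}w_{ij}(\Pi_{ji}^2+\Gamma_{ji}J_{ji})$, and the added sum is $O(n\eta^{-2})$.
\end{proof}

Suppose that, along a subsequence, the event
$\mathcal A=\{\|P-R\|\le1-c,\ \|M\|\le C\}$ has probability bounded below. We may assume that
$R$ always has rank $r$. Take $\eta=n^{-1/4}$ and $\Pi=PR(RPR+\eta)^{-1}R$. On $\mathcal A$, the
matrices $\Pi$ and $J$ are bounded, $\Tr\Gamma=o(n)$, and $\Tr\Pi=r+o(n)$. We apply Lemma
\ref{SD} twice, conditionally on the observation. The next two limits hold in probability on
$\mathcal A$.

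\medskip\noindent\emph{In the eigenbasis of $M$.} Take $(D,E,H,F)=(M,R,B,P)$. For every
continuous function $w$, with $\lambda_i=\lambda_i(M)$,
\begin{equation}\label{first}
\frac1{n^2}\sum_{i,j}w(\lambda_i,\lambda_j)
\big[(1-\Pi_{jj})\Pi_{ii}-(\lambda_i-\lambda_j)B_{ij}\Pi_{ji}\big]\longrightarrow0 .
\end{equation}

\noindent\emph{In the eigenbasis of $A$.} Take $(D,E,H,F)=(B,P,M,R)$. The matrix $\Pi$ of the
lemma is now $\Pi^*=RP(PRP+\eta)^{-1}P$. It satisfies $\Pi^*(1-P)=0$ and $P\Pi^*=P-\eta J$. Let
$b_i=\lambda_i(B)$. Use the weights $cn/(b_i-b_j)$ for $i\le r<j$, and zero otherwise. Since
$\Tr PM=\Tr PA+o(n)$, we get
\begin{equation}\label{second}
\frac1n\big(\Tr M\Pi^*-\Psi\big)\longrightarrow0,\qquad\text{where }
\Psi=\Tr PA+\sum_{i\le r<j}\frac1{b_i-b_j}.
\end{equation}

The number $\Psi$ is deterministic and does not depend on $\beta$. We claim that
\begin{equation}\label{KyFan}
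\liminf\Psi/n\ge\int_x^\infty\lambda\,d\mu(\lambda).
\end{equation}
To see this, repeat the second application with $\beta=2$, $R=Q$ and arbitrary $\eta$. The first
two terms in each bracket of $\Sigma$ add up to at most $1$. As $M$ commutes with $Q$, the
identity $\E\Sigma=0$ gives
\[
\sum_{i\le r<j}\frac1{b_i-b_j}\ge\E\Tr M\big(QJQ-(P-\eta J)\big),\qquad J=P(PQP+\eta)^{-1}P .
\]
Almost surely $PQP$ is invertible on $\Ran P$. So the contractions $QJQ$ and $P-\eta J$ tend to
$Q$ and $P$ as $\eta\to0$. Hence $\Psi\ge\E\Tr MQ$, which proves \eqref{KyFan}.

\medskip
Passing to a further subsequence, choose outcomes in $\mathcal A$ along which the spectral
measure of $M$ tends to $\mu$, \eqref{second} holds, and \eqref{first} holds for a countable
dense set of functions $w$. We may also assume the weak convergences
\[
\frac1n\sum_i\Pi_{ii}\,\delta_{\lambda_i}\to f\mu,\qquad
\frac1{n^2}\sum_{i,j}|B_{ij}\Pi_{ji}|\,\delta_{(\lambda_i,\lambda_j)}\to\varrho .
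\]
Here $f$ is a bounded complex function with $\int f\,d\mu=\mu((x,\infty))$. The first marginal
of $\varrho$ is at most $C\mu$, because $\sum_j|B_{ij}\Pi_{ji}|\le\|B\|\|\Pi\|\le Cn$. By
\eqref{first},
\[
|f(\lambda)|\,|1-f(\lambda')|\,d\mu(\lambda)\,d\mu(\lambda')
\le|\lambda-\lambda'|\,d\varrho(\lambda,\lambda').
\]
Thus $f(1-f)$ vanishes at any atom of $\mu$, and for $\mu$-almost every $\lambda$,
\begin{equation}\label{log}
|f(\lambda)|\int_{\lambda'\ne\lambda}\frac{|1-f(\lambda')|}{|\lambda-\lambda'|}\,d\mu(\lambda')\le C .
\end{equation}
The measure $\mu$ has a continuous density, except possibly at $0$ in (C) \cite{Bi97,SC}. The
integral in \eqref{log} diverges at every Lebesgue point where the density of $|1-f|\mu$ is
positive. Hence $f$ is almost everywhere the indicator function of a set, whose mass is
$\mu((x,\infty))$.

By \eqref{second} and \eqref{KyFan}, $\int\lambda f\,d\mu\ge\int_x^\infty\lambda\,d\mu$. This
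forces $f=\1_{(x,\infty)}$ almost everywhere. Then \eqref{log} says that
$\int_{-\infty}^xd\mu(\lambda')/(\lambda-\lambda')\le C$ for $\mu$-almost every $\lambda>x$.
But the density of $\mu$ is positive at $x$, so this integral tends to infinity as
$\lambda\downarrow x$. This contradiction proves Theorem \ref{converse}. \qed

\begin{thebibliography}{99}
\bibitem{AB} R. Allez and J.-P. Bouchaud. Eigenvector dynamics under free addition.
\emph{Random Matrices Theory Appl.} 3, 2014.
\bibitem{BS} Z. Bai and J. W. Silverstein. Exact separation of eigenvalues of large-dimensional
sample covariance matrices. \emph{Ann. Probab.} 27, 1999.
\bibitem{BBCF} S. Belinschi, H. Bercovici, M. Capitaine and M. F\'evrier. Outliers in the
spectrum of large deformed unitarily invariant models. \emph{Ann. Probab.} 45, 2017.
\bibitem{BC} S. Belinschi and M. Capitaine. Spectral properties of polynomials in independent
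Wigner and deterministic matrices. \emph{J. Funct. Anal.} 273, 2017.
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low
rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111, 2012.
\bibitem{Bi97} P. Biane. On the free convolution with a semi-circular distribution.
\emph{Indiana Univ. Math. J.} 46, 1997.
\bibitem{Bi98} P. Biane. Processes with free increments. \emph{Math. Z.} 227, 1998.
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration
inequalities. \emph{Geom. Funct. Anal.} 34, 2024.
\bibitem{C13} M. Capitaine. Additive/multiplicative free subordination property and limiting
eigenvectors of spiked additive deformations of Wigner matrices and spiked sample covariance
matrices. \emph{J. Theoret. Probab.} 26, 2013.
\bibitem{C14} M. Capitaine. Exact separation phenomenon for the eigenvalues of large
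Information-Plus-Noise type matrices. Application to spiked models.
\emph{Indiana Univ. Math. J.} 63, 2014.
\bibitem{CDFF} M. Capitaine, C. Donati-Martin, D. F\'eral and M. F\'evrier. Free convolution with
a semicircular distribution and eigenvalues of spiked deformations of Wigner matrices.
\emph{Electron. J. Probab.} 16, 2011.
\bibitem{Co} B. Collins. Product of random projections, Jacobi ensembles and universality
problems arising from free probability. \emph{Probab. Theory Related Fields} 133, 2005.
\bibitem{CM} B. Collins and C. Male. The strong asymptotic freeness of Haar and deterministic
matrices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47, 2014.
\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III.
\emph{SIAM J. Numer. Anal.} 7, 1970.
\bibitem{DS} R. B. Dozier and J. W. Silverstein. Analysis of the limiting spectral distribution
of large dimensional information-plus-noise type matrices. \emph{J. Multivariate Anal.} 98, 2007.
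\bibitem{DH} J. J. Duistermaat and G. J. Heckman. On the variation in the cohomology of the
symplectic form of the reduced phase space. \emph{Invent. Math.} 69, 1982.
\bibitem{FSW} Z. Fan, Y. Sun and Z. Wang. Principal components in linear mixed models with
general bulk. \emph{Ann. Statist.} 49, 2021.
\bibitem{HL} U. Haagerup and F. Larsen. Brown's spectral distribution measure for $R$-diagonal
elements in finite von Neumann algebras. \emph{J. Funct. Anal.} 176, 2000.
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen. A new application of random matrices:
$\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. \emph{Ann. of Math.} 162, 2005.
\bibitem{Kl} A. Klyachko. Stable bundles, representation theory and Hermitian operators.
\emph{Selecta Math.} 4, 1998.
\bibitem{LP} O. Ledoit and S. P\'ech\'e. Eigenvectors of some large sample covariance matrix
ensembles. \emph{Probab. Theory Related Fields} 151, 2011.
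\bibitem{Le} F. Lehner. On the computation of spectra in free probability.
\emph{J. Funct. Anal.} 183, 2001.
\bibitem{LV} P. Loubaton and P. Vallet. Almost sure localization of the eigenvalues in a Gaussian
information plus noise model. Application to the spiked models.
\emph{Electron. J. Probab.} 16, 2011.
\bibitem{Ma} C. Male. The norm of polynomials in large random and deterministic matrices.
\emph{Probab. Theory Related Fields} 154, 2012.
\bibitem{MM} E. Meckes and M. Meckes. Spectral measures of powers of random matrices.
\emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{Paul} D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked
covariance model. \emph{Statist. Sinica} 17, 2007.
\bibitem{Sh} Y. Shmalo. Mesoscopic rectangular spikes under subspace local laws: outlier values
and singular subspaces. arXiv:2608.19594, 2026.
\bibitem{SC} J. W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of
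large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.
\bibitem{Vo} D. Voiculescu. The analogues of entropy and of Fisher's information measure in free
probability theory. I. \emph{Comm. Math. Phys.} 155, 1993.
\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica. \emph{Free Random Variables}.
Amer. Math. Soc., 1992.
\end{thebibliography}
\end{document}
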